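# Passing the Rank Barrier: The Number of Quantifiers with Successor or Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every property of $n$-element structures with a successor relation can be expressed in first-order logic with quantifier rank $\log_2 n+O(1)$. In 1981 Immerman proposed counting quantifiers instead, as a way of getting lower bounds that rank cannot give. To our knowledge, no property in NP has so far been shown to need more than $\log_2 n+O(1)$ quantifiers on such structures. We show that graph connectivity needs $1.079\log_2 n-O(1)$ quantifiers in the presence of a successor relation. Next we show that this is close to the limit of what can be proved without new circuit lower bounds: for every property with polynomial-size Boolean formulas, $1.27\log_2 n+O(1)$ quantifiers suffice with successor, and $(1+\varepsilon)\log_2 n+O(1)$ suffice with a linear order. Finally, we prove a homomorphism preservation theorem for finite ordered structures that respects the quantifier prefix. It gives the exact number of quantifiers needed on ordered graphs to say that $s$ and $t$ are within distance $k$.

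## 1 Introduction

In 1981 Immerman [10] related the number of quantifiers needed to express a property to its space complexity. The relationship requires structures that come with a successor relation, and this creates an obstacle. With successor, each element of an $n$-element structure can be named by its distance from the first element, so every property has quantifier rank at most $\log_2 n+O(1)$. No argument about rank, and in particular no Ehrenfeucht–Fraïssé (E-F) game, can prove more. We call this the *rank barrier*.

Immerman introduced a game that counts quantifiers in the hope of getting past this barrier. Fagin, Lenchner, Regan and Vyas [5] revived it under the name *multi-structural game*. Fagin, Lenchner, Vyas and Williams [6] then asked for larger lower bounds. They singled out $s$-$t$ connectivity, where they improved the upper bound to $3\log_3 k+O(1)$ quantifiers for distance $k$, and where the only lower bound they knew was the rank bound $\log_2 k-O(1)$. Counting shows that most properties lie far beyond the rank barrier [2]. We know of no earlier proof that a property in NP lies beyond it.

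A *successor structure* has universe $\{0,\dots,n-1\}$, the relation $S(x,x+1)$, the constants $\min$ and $\max$, and input relations from a fixed vocabulary. An *ordered structure* has a linear order $<$ in addition to its input relations. Sentences use the connectives $\wedge,\vee,\neg$, so they can be put in prenex form without adding quantifiers. When the size $n$ is given, the sentence may depend on $n$ in any way.

**Summary of Results.** Our main result passes the rank barrier by a constant factor.

**Theorem** (Theorem 7, Section 2). *On $n$-element successor structures, graph connectivity and $s$-$t$ connectivity each need at least $\log_{1.9}n-O(1)\ge 1.079\log_2 n-O(1)$ quantifiers. So does separating the strings $0^m10^m$ and $0^{m-1}10^{m+1}$, where $n=2m+1$.*

The bound holds all the more for $n$-vertex graphs with no built-in relation. It follows from a locality theorem: on successor structures, a formula with $q$ quantifiers can only see to distance $O(1.9^q)$, whereas a formula of rank $q$ can see to distance $2^q$.

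One would like to replace $1.079$ by a large constant, or successor by order. We show that either step would give a superpolynomial formula size lower bound.

**Theorem** (Theorem 9, Section 3). *Let $\varepsilon>0$. A property with Boolean formulas of polynomial size can be expressed with $(2+\varepsilon)\log_3 n+O(1)$ quantifiers on successor structures, and with $(1+\varepsilon)\log_2 n+O(1)$ quantifiers on ordered structures.*

Here $2\log_3 n\approx 1.262\log_2 n$. Thus, with successor, the number of quantifiers needed for the hardest properties in nonuniform $\mathsf{NC}^1$ lies between about $1.079\log_2 n$ and $1.262\log_2 n$.

On ordered structures we can still beat rank if the structures are allowed to be large. Let $\mathrm{STCON}(k)$ say that there is a path from $s$ to $t$ with at most $k$ edges. Let $\mu(N)$ be the largest product of positive integers whose sum is $N$.

**Theorem** (Theorem 13, Section 4). *The number of quantifiers needed to express $\mathrm{STCON}(k)$ on finite ordered graphs is exactly the least $q$ with $\mu(q+1)\ge k$. This is $3\log_3 k+O(1)$.*

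So the constant in the upper bound of [6] is optimal, even when the sentence may use an order. We derive this from a theorem about all properties that are closed under homomorphisms (Theorem 10).

The rest of this section recalls multi-structural games and earlier work. Sections 2, 3 and 4 prove the three results in turn, and Section 5 lists what remains open.

### 1.1 Multi-Structural Games

The $q$-round multi-structural (M-S) game is played on two sets $\mathcal A$ and $\mathcal B$ of structures, called *boards*. In each round Spoiler chooses one of the sets and puts a pebble on every board in it. Duplicator may copy the boards in the other set, and then puts a pebble on each copy. She wins if, at the end, the pebbles give a partial isomorphism between some board of $\mathcal A$ and some board of $\mathcal B$.

**Theorem 1** ([10, 5]). *Spoiler wins the $q$-round M-S game on $(\mathcal A,\mathcal B)$ if and only if some sentence with at most $q$ quantifiers is true throughout $\mathcal A$ and false throughout $\mathcal B$.*

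Our lower bounds can therefore be read as wins for Duplicator. It is convenient to argue about formulas directly, while calling their variables pebbles.

We say that a formula *fits* a quantifier prefix $p$ if it is equivalent to a prenex formula with prefix $p$. It then fits every prefix that contains $p$ as a subsequence. Our upper bounds use the following form of the *parallel play* technique of Carmosino et al. [2, 3].

**Lemma 2.** *If $\theta_1,\dots,\theta_r$ are mutually exclusive quantifier-free formulas and $\varphi_1,\dots,\varphi_r$ fit $p$, then $\bigvee_i(\theta_i\wedge\varphi_i)$ fits $p$.*

*Proof.* Give the $\varphi_i$ the same bound variables, none of which occurs in any $\theta_j$, and move the common prefix to the front. ∎

### 1.2 Related Work in Logic and Complexity

The closest work is that of Carmosino et al. [2, 3] on strings with a linear order. They show that any two $n$-bit strings can be separated with $\log_2 n+O(1)$ quantifiers, and that sparse Boolean functions can be defined with $(1+\varepsilon)\log_2 n+O(1)$. Theorem 7 shows that the first statement fails for successor. Theorem 9 extends the second to all of nonuniform $\mathsf{NC}^1$. It was known that a lower bound of $\omega(\log n)$ on ordered structures would separate complexity classes [1]; Theorem 9 moves this threshold down to $(1+\varepsilon)\log_2 n$. Larger lower bounds are known when the number of variables is restricted [8, 18]. We impose no such restriction.

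Rossman proved the homomorphism preservation theorem for finite structures [11]. He later gave a proof through circuit lower bounds, with a polynomial increase in rank [12], and a proof through Cai–Fürer–Immerman structures that preserves rank, width and alternation height [13]. Theorem 10 keeps track of the size of each existential block and allows a built-in order. Its proof combines the composition method of Feferman and Vaught [7] with a word argument in the style of Thomas's game for the dot-depth hierarchy [17]. He [9] used related compositions to separate quantifier structures on ordered structures.

For bounded-depth circuits, lower bounds for distance-$k$ connectivity were proved in [4, 14]. These apply with arbitrary built-in relations but do not determine the constant. Our alternation of sums and products resembles the series-parallel graphs of [4].

## 2 A Lower Bound with Successor

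We begin with the idea. To measure a distance $n$ with $\log_2 n$ quantifiers, each quantifier must halve the distance in dispute. With an order, the quantifier-free part of the sentence can tell which half a new pebble lies in. With successor alone, a pebble far from the others reveals nothing, so the sentence must treat it in the same way whichever half it was meant for. We show that this prevents four halvings in a row.

### 2.1 Gaps

Let $M$ be the disjoint union of infinitely many copies of $\mathbb Z$, called *lines*, with the three relations $y=x+j$ for $j=0,1,2$. Until Section 2.3, all formulas are prenex and are evaluated in $M$. They may have any number of free variables. A *board* is a placement of finitely many pebbles on $M$, taken up to automorphism.

A *gap* of *length* $\ell\ge1$ on a board is a triple $(a,b,\ell)$, where $a$ and $b$ are pebbles, of one of two kinds.

- The gap is *closed* if $b=a+\ell$ and no pebble lies strictly between $a$ and $b$. Its *zone* is the set of points strictly between them.
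- The gap is *open* if $a$ and $b$ lie on different lines, no pebble lies after $a$ on its line, and no pebble lies before $b$ on its line. Its *zone* consists of the points after $a$ and the points before $b$ on these lines.

To *open* a closed gap, move the pebbles at or after $b$ rigidly to an empty line. To *close* an open gap is the inverse operation. We call either operation *toggling*. The following fact is immediate.

> $(*)$ If a new pebble is placed outside the zone of a gap $g$, then $g$ is still a gap, and toggling $g$ gives an extension of the toggled original board.

A formula is *sensitive* to a gap on a board if toggling the gap changes its truth value. The gap is then *positive* if the formula is true when the gap is closed, and *negative* otherwise. The *radius* of a formula is the supremum of the lengths of the gaps to which it is sensitive, over all boards. A formula and its negation have the same radius. A quantifier-free formula has radius at most $2$.

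Let $K$ be a board with an open gap $(a,b,\ell)$. A *split* of this gap is a decomposition $\ell=\ell_1+\ell_2$ into positive integers. Place a new pebble $x$ alone on an empty line. Then $(a,x,\ell_1)$ and $(x,b,\ell_2)$ are open gaps, which we call the *pieces*. For $i,j\in\{0,1\}$, let $K[ij]$ be the board on which the first piece is closed if and only if $i=1$, and the second is closed if and only if $j=1$. The board $K[11]$ extends the result of closing the gap in $K$, and the other three boards extend $K$. On each of the four boards, the two pieces have disjoint zones.

**Lemma 3.** *Let $\psi=\exists x\,\psi'$, where $\psi'$ has radius at most $\rho$. Suppose that $\psi$ is sensitive on $K$ to an open gap $(a,b,\ell)$ with $\ell>\rho$. Then the gap has a split with the following property.*

1. *If the gap is positive, then $\psi'$ is true on $K[11]$ and false on the other three boards.*
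2. *If the gap is negative, then $\psi'$ is false on $K[00]$ and $K[11]$, and true on at least one of $K[10]$ and $K[01]$.*

*In both cases there is a board on which $\psi'$ is true and is sensitive to both pieces.*

*Proof.* Of $K$ and its toggle, take the board on which $\psi$ is true. Every witness $x$ on that board lies in the zone of the gap. Otherwise, by $(*)$ and $\ell>\rho$, toggling would give a witness on the other board.

If the gap is positive, a witness lies strictly between $a$ and $b$. This defines a split with $\psi'$ true on $K[11]$. The other three boards extend $K$, where $\psi$ is false.

If the gap is negative, a witness lies after $a$ or before $b$. An isolated $x$ is outside the zone, so it is not a witness. Hence a witness is within distance $\rho$ of $a$ or $b$, since otherwise we could open the gap that joins it to $a$ or $b$ and obtain an isolated witness. As $\rho<\ell$, this defines a split with $\psi'$ true on $K[10]$ or $K[01]$. We have seen that $\psi'$ is false on $K[00]$. It is false on $K[11]$ because $\psi$ is false when the gap is closed. ∎

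In particular, each quantifier at most doubles the radius.

**Lemma 4.** *Suppose that $\exists x\,\psi'$ is true on a board and is sensitive there to two gaps with disjoint zones. Then one of the two gaps has length at most the radius of $\psi'$.*

*Proof.* A witness lies outside one of the zones. By $(*)$, $\psi'$ is sensitive to that gap. ∎

### 2.2 The Radius of a Formula with $q$ Quantifiers

We need one more pattern. A formula has a *fork* of length $\ell$ if, for some board $K$ and some split of an open gap of length $\ell$, it is true on $K[00]$ and $K[11]$ but false on at least one of $K[10]$ and $K[01]$. Put
$$R_q=10\cdot1.9^{\,q}.$$

**Theorem 5.** *Let $\psi$ have $q$ quantifiers.*

- *(a) The radius of $\psi$ is at most $R_q$.*
- *(b) If $\psi$ begins with $\exists$, its negative gaps have length at most $0.95R_q$.*
- *(c) If $\psi$ begins with $\exists$, its forks have length at most $1.805R_q$.*

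*Proof.* We use induction on $q$. For $q\le2$ the radius is at most $8$, and so forks have length at most $16$. These bounds suffice.

Let $q\ge3$. By negating if necessary, we may assume that $\psi=\exists z\,\psi'$. Write $R=R_q$, and note that
$$R_{q-1}<0.5264R,\qquad R_{q-2}<0.2771R,\qquad 0.95R_{q-1}=0.5R,\qquad 1.805R_{q-1}=0.95R.$$

**Parts (a) and (b).** Let $\psi$ be sensitive to a gap of length $\ell$. We may assume that $\ell>R_{q-1}$, so Lemma 3 splits the gap.

If $\psi'$ begins with $\exists$, then Lemma 4 shows that one piece has length at most $R_{q-2}$. Hence $\ell\le R_{q-1}+R_{q-2}<0.95R$.

If $\psi'$ begins with $\forall$, we apply the induction hypothesis to $\neg\psi'$, which begins with $\exists$. If the gap is positive for $\psi$, both pieces are negative for $\neg\psi'$, so $\ell\le2\cdot0.95R_{q-1}=R$. If the gap is negative for $\psi$, the split is a fork of $\neg\psi'$, so $\ell\le1.805R_{q-1}=0.95R$.

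**Part (c).** Consider a fork of $\psi$ with pieces $(a,y,\alpha)$ and $(y,b,\beta)$. Reversing all lines if necessary, assume that $\psi$ is false on $K[10]$. Then the first piece is a negative gap for $\psi$ and the second is a positive gap. By (a), $\alpha,\beta\le R$. If either is at most $R_{q-1}$, then $\alpha+\beta<1.53R$. So assume that both exceed $R_{q-1}$.

Apply Lemma 3 to the first piece on $K[00]$ and to the second piece on $K[10]$. This gives splits $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$. On the four boards of the second split, we may open $(a,y,\alpha)$ without changing the value of $\psi'$, because $\alpha>R_{q-1}$. All the boards involved are now obtained from $K[00]$ by adding $z$ and closing some of the four gaps
$$(a,z,\alpha_1),\qquad(z,y,\alpha_2),\qquad(y,z,\beta_1),\qquad(z,b,\beta_2).$$
From now on, "pieces" means these four. Write $\langle l,r\rangle$ for the board on which $z$ is joined to $l\in\{\varnothing,a,y\}$ on its left and to $r\in\{\varnothing,y,b\}$ on its right, where $\varnothing$ means that it is joined to nothing. Lemma 3 says that

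- $\psi'$ is true on $\langle y,b\rangle$, and false on $\langle y,\varnothing\rangle$ and $\langle\varnothing,b\rangle$;
- $\psi'$ is false on $\langle a,y\rangle$ and $\langle\varnothing,\varnothing\rangle$, and true on at least one of $\langle a,\varnothing\rangle$ and $\langle\varnothing,y\rangle$.

If $\psi'$ begins with $\exists$, then Lemma 4 bounds each of $\alpha$ and $\beta$ by $R_{q-1}+R_{q-2}$. Hence $\alpha+\beta<1.61R$.

Now let $\psi'=\forall w\,\psi''$. The pieces of lengths $\beta_1$ and $\beta_2$ are negative for $\neg\psi'$, and so is at least one of the other two. These three have length at most $0.5R$ each, and the fourth has length at most $R_{q-1}$. We claim that some piece has length at most $R_{q-2}$. This will finish the proof, since then
$$\alpha+\beta\le R_{q-2}+R_{q-1}+2\cdot0.5R<1.8035R.$$

Suppose the claim fails. Then toggling a piece never changes the value of $\psi''$.

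*Case 1: $\psi'$ is true on $\langle\varnothing,y\rangle$.* Place $w$ on $\langle\varnothing,b\rangle$ so that $\psi''$ is false. If $w$ were outside the zone of $(y,z,\beta_1)$, closing that gap would falsify $\psi''$ on an extension of $\langle y,b\rangle$, which is impossible. So $w$ lies after $y$ or before $z$. We can therefore open $(z,b,\beta_2)$. After that, $z$ is last on its line and $y$ is first on its line, so we can close $(z,y,\alpha_2)$. The result extends $\langle\varnothing,y\rangle$ and falsifies $\psi''$, a contradiction.

*Case 2: $\psi'$ is true on $\langle a,\varnothing\rangle$.* Place $w$ on $\langle y,\varnothing\rangle$ so that $\psi''$ is false. Since $\psi'$ is true on $\langle y,b\rangle$, the pebble $w$ lies in the zone of $(z,b,\beta_2)$, that is, after $z$ or before $b$. We can therefore open $(y,z,\beta_1)$ and then close $(a,z,\alpha_1)$. The result extends $\langle a,\varnothing\rangle$ and falsifies $\psi''$, a contradiction. ∎

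### 2.3 Finite Structures

Give the cycle $\mathbb Z_n$ the same three relations $y=x+j$. The pebbles of a board on $\mathbb Z_n$ divide the cycle into *arcs*, each running from one pebbled point to the next. To *unroll* the board at an arc, delete that arc and lay the remaining interval along a line of $M$.

**Lemma 6.** *Let $n\ge40\cdot1.9^q$. Let $\psi$ have $j$ quantifiers and $k\ge3$ free variables, where $j+k\le q+3$. Then $\psi$ has the same value on a board on $\mathbb Z_n$ as on its unrolling at any arc longer than $R_j$.*

*Proof.* We use induction on $j$. The case $j=0$ is clear. Otherwise we may assume that $\psi=\exists x\,\psi'$.

Unrollings at two different arcs longer than $R_j$ give $\psi$ the same value. Indeed, by Theorem 5 we may open the other arc in each of them, and we then get the same board. So it suffices to treat a longest arc. Since $k\le q-j+3\le3\cdot1.9^{\,q-j}$, its length is at least
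$$n/k\ \ge\ 13\cdot1.9^{\,j}\ \ge\ 2\rho+2,\qquad\text{where }\rho=\lfloor R_{j-1}\rfloor .$$
Let $K$ be the unrolling at this arc.

Wherever $x$ is placed on $\mathbb Z_n$, some part of this arc remains an arc of length at least $\rho+1$. Unrolling there gives an extension of $K$, on which $\psi'$ has the same value by induction.

Conversely, place $x$ on $K$. If $x$ is in the unrolled interval, or within distance $\rho+1$ of it on the same line, then this board is one of the unrollings just described. Otherwise, Theorem 5 lets us first isolate $x$ and then attach it at distance $\rho+1$ after the interval, without changing the value of $\psi'$. Thus $\psi'$ has a witness on one board if and only if it has one on the other. ∎

**Theorem 7.** *Suppose that a sentence with $q$ quantifiers does one of the following on $n$-element successor structures.*

1. *It separates the strings $0^i10^{n-1-i}$ and $0^j10^{n-1-j}$, for some $n/4\le i<j\le3n/4$.*
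2. *It expresses connectivity, or $s$-$t$ connectivity, of graphs.*

*Then $q>\log_{1.9}(n/50)$. In particular, $q\ge1.079\log_2n-O(1)$.*

*Proof.* Suppose that $n\ge50\cdot1.9^q$. Let $\varphi(\min,\max,p)$ be a formula over $\mathbb Z_n$ with $q$ quantifiers. Put $\min=0$ and $\max=n-1$, and let $n/4\le p\le3n/4$. The arcs from $\min$ to $p$ and from $p$ to $\max$ are both longer than $R_q$. Unroll at one of them and open the other. The resulting board has $\min=\max+1$ and has $p$ isolated, whatever $p$ was. By Lemma 6 and Theorem 5, the value of $\varphi$ on $\mathbb Z_n$ is the same for all such $p$.

It remains to observe that the structures we need are definable in $\mathbb Z_n$ from $\min$, $\max$ and $p$ without quantifiers. The successor relation is $y=x+1\wedge y\ne\min$. The string with its only $1$ at position $p$ is given by $x=p$, which proves the first case.

For the second case, take the graph with edges $\{x,x+2\}$ for $0\le x\le n-3$. These edges are given by $y=x+2\wedge y\ne\min\wedge y\ne\min+1$ and its converse. With $s=\min$ and $t=p$, the vertices $s$ and $t$ are connected if and only if $p$ is even. After adding the edge $\{\min,p\}$, the graph is connected if and only if $p$ is odd. ∎

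## 3 Larger Bounds Imply Formula Size Lower Bounds

Let $\mathsf A_q$ be the alternating prefix $\forall\exists\forall\cdots$ of length $q$, and let $\mathsf E_q$ be its dual. We first bound the cost of naming an element.

**Lemma 8.** *For every $i<n$, the condition $x\le i$ fits $\mathsf A_q$, where $q=2\log_3n+O(1)$ on $n$-element successor structures and $q=\log_2n+O(1)$ on $n$-element ordered structures.*

*Proof.* For order we use a result of Carmosino et al. [2]: linear orders of length at most $i$ are separated from longer ones by a sentence with $\log_2i+O(1)$ quantifiers, which alternate except possibly for the last three. Relativize this sentence to the interval from the least element to $x$. Naming the least element costs $O(1)$ further quantifiers.

For successor we work in $\mathbb Z_n$, whose cyclic successor is definable from $S$, $\min$ and $\max$ without quantifiers. For a variable $w$, a set $T$ of variables and $\ell<n$, let $N^{\pm}_\ell(w,T)$ say that $w\pm j\in T$ for some $1\le j\le\ell$. For $X\subseteq T$ with $|X|\le2$, let
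$$D^\pm_\ell(X,T)=\bigwedge_{x\in X}N^\pm_\ell(x,T).$$
Note that $N^\pm_\ell(w,T)$ is equivalent to $D^\pm_\ell(\{w\},T\cup\{w\})$. We use two equivalences and their mirror images. First, for $2m<n$,
$$N^+_{2m}(w,T)\iff\exists z\;D^+_m(\{w,z\},\,T\cup\{w,z\}),\tag{1}$$
and when the left side holds, one of $w$ and $w+m$ is a witness. Second, for $\ell=c+1+2m$,
$$D^+_\ell(X,T)\iff\forall w\,\Big[\neg N^-_{c+1}(w,X)\ \vee\ \big(w\in T\vee N^-_c(w,T)\big)\ \vee\ N^+_{2m}(w,T)\Big].\tag{2}$$
To check (2), observe that since $X\subseteq T$, the bracket fails exactly when $x=w-c-1$ is in $X$ and none of $x+1,\dots,x+\ell$ is in $T$.

We claim that there is a constant $q_0$ such that $D^\pm_\ell$ fits $\mathsf A_q$ whenever $\ell-\frac12\le3^{(q-q_0)/2}$. For $\ell\le20$ this holds if $q_0$ is large. For larger $\ell$, put $m=\lfloor\ell/3\rfloor$ and $c=\ell-1-2m$. Both $m-\frac12$ and $c-\frac12$ are at most $(\ell-\frac12)/3$. Also $\lceil c/2\rceil-\frac12\le(c-\frac12)/\sqrt3$, because $c\ge4$. By induction, $D^\pm_m$ and $D^\pm_c$ fit $\mathsf A_{q-2}$, and $D^\pm_{\lceil c/2\rceil}$ fits $\mathsf A_{q-3}$.

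Write the bracket in (2) as $\exists z$ followed by three mutually exclusive cases.

- If $z=w-1$, assert $\neg N^-_{c+1}(w,X)$. When $c$ is odd, (1) shows that $N^-_{c+1}(w,X)$ fits $\mathsf E_{q-2}$. When $c$ is even, rewrite it as $z\in X\vee N^-_c(z,X)$ and then apply (1). Either way, its negation fits $\mathsf A_{q-2}$.
- If $z=w+1$, assert $w\in T\vee N^-_c(w,T)$.
- Otherwise, assert $D^+_m(\{w,z\},T\cup\{w,z\})$. The witnesses $w$ and $w+m$ for (1) both fall in this case.

Each assertion fits $\mathsf A_{q-2}$, so Lemma 2 proves the claim. Finally, $x\le i$ is equivalent to $x=\min\vee N^+_i(\min,\{x\})$. ∎

A property of structures on $\{0,\dots,n-1\}$ is a Boolean function of the atomic facts about the input relations. We treat input constants such as $s$ and $t$ as unary relations.

**Theorem 9.** *Fix an input vocabulary and constants $c,\varepsilon>0$. Suppose that a property of $n$-element structures is computed by a Boolean formula of size at most $n^c$. Then it is expressed by a sentence with $(2+\varepsilon)\log_3n+O(1)$ quantifiers on successor structures, and by one with $(1+\varepsilon)\log_2n+O(1)$ quantifiers on ordered structures.*

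*Proof.* By Spira's theorem [15], the property has a formula with fan-in two and depth $D=O(\log n)$. Choose a constant $h$ so large that $2D/h\le\varepsilon\log_3n$. Let $H$ be a constant that exceeds both $2^{2^h}$ and twice the largest arity. We may assume that $n\ge H$.

The sentence begins by choosing distinct elements $e_1,\dots,e_H$. Apply Lemma 2 with the cases $z=e_i$. It shows that if at most $H$ formulas fit $p$, then their disjunction fits $\exists p$, and dually their conjunction fits $\forall p$.

The value of a subformula is determined by the values of at most $2^h$ subformulas that are $h$ levels below it, or are leaves reached earlier. So the statement that it has a given value is a disjunction of at most $2^{2^h}$ conjunctions of statements about those subformulas. Descending $h$ levels thus costs two quantifiers, and we reach the leaves with $2\lceil D/h\rceil$ quantifiers.

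A statement about a leaf says that $R(i_1,\dots,i_r)$ holds, or that it fails. We express it as
$$\exists x_1\cdots\exists x_r\Big(\pm R(x_1,\dots,x_r)\wedge\bigwedge_{t=1}^r\big(x_t\le i_t\wedge\neg(x_t\le i_t-1)\big)\Big).$$
With $q$ as in Lemma 8, each of the $2r+1$ conjuncts fits $\mathsf A_{q+1}$. Hence all the statements about leaves fit a single prefix of length $q+O(1)$. ∎

Consequently, if a property in NP needs $1.27\log_2n$ quantifiers with successor for infinitely many $n$, or $1.01\log_2 n$ quantifiers with order, then NP is not contained in nonuniform $\mathsf{NC}^1$.

## 4 $s$-$t$ Connectivity on Ordered Graphs

In this section structures are finite but may have any size. The vocabulary consists of relation symbols and at least one constant symbol. A sentence that mentions $<$ *expresses $P$ on ordered structures* if, for every structure $A$ and every linear order on $A$, it is true exactly when $A$ has $P$.

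Let $X$ be a set of elements that are not constants. The *components* of $X$ are those of the Gaifman graph restricted to $X$. We call $X$ *$()$-separable* if it is empty. We call it *$(m_1,\dots,m_d)$-separable* if from each component one can delete at most $m_1$ elements so that the rest of the component is $(m_2,\dots,m_d)$-separable. By induction on $d$, subsets of separable sets are separable.

**Theorem 10.** *Let $P$ be closed under homomorphisms. Suppose that $P$ is expressed on ordered structures by a prenex sentence whose existential blocks have sizes $m_1,\dots,m_d$. Then for every $G\in P$ there is a $U\in P$ that maps homomorphically to $G$ and whose non-constant elements form an $(m_1,\dots,m_d)$-separable set.*

### 4.1 Covers, Sums and Products

Fix $G$, and fix a linear order on it. Let $X$ be a set of non-constant elements of $G$. An *$X$-cover* is a finite structure together with a homomorphism to $G$, called the *coloring*, and a linear order on each color class. We require that the coloring maps the elements with colors outside $X$ isomorphically onto the induced substructure $G-X$. We identify these elements with $G-X$ and call them *fixed*. A cover is linearly ordered, first by color and then within each class. If $X'\subseteq X$, then every $X'$-cover is an $X$-cover.

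The *sum* $A\oplus B$ of two $X$-covers is their disjoint union with the two copies of $G-X$ identified. In each color class, the non-fixed elements of $A$ precede those of $B$. We identify a word over an alphabet of $X$-covers with the sum of its letters.

The *product* of a list of $X$-covers consists of the tuples whose coordinates all have the same color. Relations hold coordinatewise, and each class is ordered lexicographically. Sums and products of $X$-covers are $X$-covers.

For a prefix $p$, we write $(A,\bar a)\Rrightarrow_p(B,\bar b)$ if Duplicator wins the following game, which starts with $\bar a$ matched to $\bar b$. For a block $\exists^m$ of $p$, Spoiler chooses at most $m$ elements of $A$, and Duplicator answers in $B$. For a block $\forall^m$, he chooses in $B$ and she answers in $A$. She wins if the matched elements, together with the identity on the fixed elements, form a partial isomorphism that preserves colors and order. This relation is transitive. If $A\Rrightarrow_pB$, then every sentence with prefix $p$ that is true in $A$ is true in $B$.

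Write $\equiv_r$ for equivalence of words in the $r$-round E-F game. We use three composition rules.

1. A winning strategy on one summand extends to a sum in which the other summands are the same on both sides. Duplicator copies the moves made in those summands.
2. A winning strategy on one factor extends to a product in which the other factors are the same on both sides. Duplicator copies the other coordinates.
3. If two words satisfy $w\equiv_rw'$, then Duplicator wins the $r$-round E-F game on the corresponding sums, preserving colors and fixed elements. She chooses a position by her strategy on the words, and chooses the same element of that letter.

Rules 1 and 3 hold because every tuple of an input relation lies within one summand. Rule 2 holds because relations, equality and lexicographic order are all determined by coordinatewise facts.

**Lemma 11.** *For every finite alphabet and every $r$, there is a word $Z$ such that $ZwZ\equiv_rZ$ for all words $w$.*

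*Proof.* The $\equiv_r$-classes form a finite aperiodic monoid [16], so its subgroups are trivial. The minimal ideal of a finite monoid contains an idempotent $e$, and the elements $exe$ form a group with identity $e$. Hence $exe=e$ for all $x$. Let $Z$ represent $e$. ∎

**Lemma 12.** *Let $p$ be a prefix whose existential blocks have sizes $m_1,\dots,m_d$, and let $X$ be a set of non-constant elements of $G$. There are $X$-covers $A$, $B$ and $U$ such that*

1. *$A\Rrightarrow_pB$;*
2. *there are color-preserving homomorphisms $G\to A$ and $B\to U$;*
3. *the elements of $U$ with colors in $X$ form an $(m_1,\dots,m_d)$-separable set.*

*Proof.* We use induction on $d$. If $d=0$, take $A=G$ and $B=U=G-X$. Spoiler only plays in $B$, and Duplicator copies his moves.

Otherwise write $p=\forall^u\exists^mp'$, where $u\ge0$ and $m=m_1$. Let $Y$ range over the subsets of $X$ of size at most $m$. For each $Y$, the induction hypothesis gives $(X\setminus Y)$-covers $A_Y$, $B_Y$ and $U_Y$ for the prefix $p'$. Let $A^\circ$ be the product of all the $A_Y$. Let $B^\circ_Y$ be the same product with the factor $A_Y$ replaced by $B_Y$.

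If an element of $A^\circ$ has its color outside $X\setminus Y$, then its $Y$-coordinate is fixed, so it is also an element of $B^\circ_Y$. By Rule 2,
$$(A^\circ,\bar a)\Rrightarrow_{p'}(B^\circ_Y,\bar a)\quad\text{whenever no entry of $\bar a$ has its color in }X\setminus Y.\tag{3}$$

Let $Z$ be given by Lemma 11 for the alphabet $\{B^\circ_Y\}_Y$, with $r$ equal to the length of $p$. Put
$$A=Z^{u+1}\oplus A^\circ\oplus Z^{u+1},\qquad B=Z^{u+1},\qquad U=\bigoplus_YU_Y.$$

The homomorphisms $G\to A_Y$ combine to give $G\to A^\circ\to A$. Each letter $B^\circ_Y$ maps to $B_Y$ by projection, and then to $U_Y$. These maps agree on $G-X$, so they give $B\to U$. This proves (2).

A component of the elements of $U$ with colors in $X$ lies in a single summand $U_Y$. That summand has only $|Y|\le m$ elements with colors in $Y$. Deleting them leaves a set that is $(m_2,\dots,m_d)$-separable by induction. This proves (3).

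For (1), Spoiler first chooses at most $u$ elements of $B$. Some copy of $Z$, say the $i$-th, contains no chosen element other than fixed ones. Write
$$B=Z^{i-1}\oplus Z\oplus Z^{u+1-i},\qquad A=Z^{i-1}\oplus C\oplus Z^{u+1-i},\qquad C=Z^{u+2-i}\oplus A^\circ\oplus Z^{i}.$$
Duplicator copies the chosen elements in the two outer parts. By Rule 1, it remains to show that $C\Rrightarrow_{\exists^mp'}Z$.

Let Spoiler choose a tuple $\bar a$ in $C$ with at most $m$ entries. Let $Y$ be the set of colors of its non-fixed entries in $A^\circ$. By the displayed relation (3) and Rule 1,
$$(C,\bar a)\Rrightarrow_{p'}(C',\bar a),\qquad\text{where } C'=Z^{u+2-i}\oplus B^\circ_Y\oplus Z^i.$$
The word $C'$ has the form $ZwZ$, so $C'\equiv_rZ$. By Rule 3 there is a tuple $\bar b$ in $Z$ with $(C',\bar a)\Rrightarrow_{p'}(Z,\bar b)$. Duplicator plays $\bar b$ and wins by transitivity. ∎

*Proof of Theorem 10.* Apply Lemma 12 to the prefix of the sentence, with $X$ the set of all non-constant elements of $G$. Since $G\to A$, we have $A\in P$. The sentence is therefore true in the ordered structure $A$, and hence in $B$. So $B\in P$, and $U\in P$ because $B\to U$. The coloring maps $U$ to $G$. ∎

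If $G$ is an undirected graph, then so is every structure built in this proof. Theorem 10 therefore also holds within the class of undirected graphs.

### 4.2 The Exact Bound

**Theorem 13.** *For directed or undirected graphs, with or without an order, $\mathrm{STCON}(k)$ can be expressed with $q$ quantifiers if and only if $k\le\mu(q+1)$.*

*Proof.* For the lower bound, suppose that a prenex sentence with $q$ quantifiers and existential blocks of sizes $m_1,\dots,m_d$ expresses $\mathrm{STCON}(k)$ on ordered graphs. Apply Theorem 10, where $G$ is a path with $k$ edges from $s$ to $t$. The graph $U$ has a path from $s$ to $t$ with at most $k$ edges. Since $U$ maps to $G$, this path has exactly $k$ edges. Its interior is $(m_1,\dots,m_d)$-separable.

Deleting at most $m_1$ interior vertices leaves a segment with at least $k/(m_1+1)$ edges whose interior is $(m_2,\dots,m_d)$-separable. A segment with empty interior has one edge. By induction, $k\le\prod_i(m_i+1)$. Consecutive existential blocks are separated by a universal quantifier, so $\sum_i(m_i+1)\le q+1$. Hence $k\le\mu(q+1)$.

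The upper bound adapts the construction in [6] and does not use the order. We express $\mathrm{dist}(u,v)\le\ell$, for every $\ell\le\prod_i(m_i+1)$, with the prefix $\exists^{m_1}\forall\exists^{m_2}\cdots\forall\exists^{m_d}$. For $d=1$, we quantify the interior vertices of the path. For $d>1$, put $m=m_1$ and write $\ell=\ell_0+\dots+\ell_m$ with $0\le\ell_j\le\prod_{i\ge2}(m_i+1)$. With $x_0=u$ and $x_{m+1}=v$, take
$$\exists x_1\cdots\exists x_m\,\forall y\ \bigwedge_{j=0}^m\Big(\big(y=x_j\wedge\textstyle\bigwedge_{j<j'\le m}y\ne x_{j'}\big)\to\mathrm{dist}(x_j,x_{j+1})\le\ell_j\Big).$$
A path of length at most $\ell$ clearly provides witnesses. Conversely, suppose that the formula holds. Start at $x_0$, move to the last $x_j$ with $j\le m$ that equals the current vertex, follow the promised path to $x_{j+1}$, and repeat. This reaches $v$ and uses each $\ell_j$ at most once.

The antecedents are mutually exclusive, so Lemma 2 gives the required prefix. Its length is $\sum_i(m_i+1)-1$. For $q\ge1$, choose the numbers $m_i+1\ge2$ to have sum $q+1$ and product $\mu(q+1)$. The case $q=0$ is trivial. ∎

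For $j\ge1$ we have $\mu(3j)=3^j$, $\mu(3j+1)=4\cdot3^{j-1}$ and $\mu(3j+2)=2\cdot3^j$. In particular, the sentences of [6] with $3j-1$ quantifiers for distance $3^j$ are exactly optimal.

## 5 Final Comments and Future Directions

Our lower bound for $n$-element structures is still logarithmic, and it is for successor and not for order. Theorem 9 shows that removing either limitation by a constant factor beyond the stated thresholds would give superpolynomial formula size lower bounds. Several questions remain that do not obviously face this obstacle.

The first is the exact constant for successor. For the hardest properties in nonuniform $\mathsf{NC}^1$ we have placed it between $1.079$ and $1.262$, and we do not expect the base $1.9$ in Theorem 5 to be optimal. For connectivity on $n$-vertex graphs with no built-in relation, the constant lies between $1.079$ and $3/\log_23\approx1.893$.

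The second concerns lower-order terms. Does some property in NP need $\log_2n+\omega(1)$ quantifiers on ordered strings?

The third is the size of the graphs in Theorem 13, which are very large compared with $k$. By Theorem 9, the same lower bound for $n$-vertex ordered graphs with $k\ge n^{0.53}$ would show that NL is not contained in nonuniform $\mathsf{NC}^1$. How small can the graphs be made before that point?
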